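\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}

\newcommand\OO{\mathcal O}
\newcommand\JJ{\mathcal J}
\newcommand\Sp{\mathcal S}
\newcommand\Op{\mathcal A}
\newcommand\ad{\mathbb A}
\newcommand\FF{\mathbb F}
\newcommand\ZZ{\mathbb Z}
\newcommand\qq{\mathfrak q}
\newcommand\ngr{\mathfrak g}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fr}{Fr}

\title[Self-adjoint operators with prescribed eigenvalues]
{Strong approximation for self-adjoint operators with prescribed eigenvalues}
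\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the self-adjoint operators on a quadratic space of dimension $N$
over a number field whose characteristic polynomial has a given separable
factor of degree $n<N$. We prove that they satisfy strong approximation
off any one place. This gives a local-global principle for the eigenvalues
of self-adjoint operators on an arbitrary lattice, definite or not. We
deduce that, over the ring of integers of any number field, every real
polynomial of degree $n$ divides the characteristic polynomial of a
symmetric matrix of size $n+1$. This bound is optimal for every number
field.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a number field with ring of integers $\OO$. Call a monic
polynomial $f\in\OO[x]$ \emph{real} if its image under each real embedding
of $F$ has only real roots. Every monic factor of the characteristic
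polynomial of a symmetric matrix over $\OO$ is real. Conversely, given a
real polynomial of degree $n$, one asks how large a symmetric matrix is
needed to have it as such a factor. If entries in $F$ are allowed, size
$n+1$ suffices by a theorem of Bender \cite{Bender}. Estes \cite{Estes}
proved that every totally real algebraic integer is an eigenvalue of some
symmetric matrix over $\ZZ$. Bass, Estes and Guralnick \cite{BEG} studied
the problem over more general rings, and asked whether the size can be
bounded linearly in $n$. Kummer \cite{Kummer} obtained the bound
$(2P+1)n$, where $P$ is the Pythagoras number of $\OO$. This is $9n$ for
$\ZZ$, and the constant is unbounded as $F$ varies. Further eigenvalues
cannot always be avoided, even if multiplicities are allowed
\cite{Dobrowolski}; see \cite{ElGamal} for recent work on when they can.

Symmetric matrices are the self-adjoint operators of one particular
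lattice. Methods based on spinor genera, as in \cite{HSX} and \cite{AC},
produce an operator on some lattice of a spinor genus, and in the definite
case a spinor genus contains many classes. Here we show that, as soon as
one eigenvalue is left free, neither the class nor the spinor genus
matters. This holds for every lattice over every number field, and with
arbitrary congruence conditions.

Let $V$ be an $F$-space of dimension $N$ with a non-degenerate symmetric
bilinear form $B$, and put $Q(x)=B(x,x)$. For a monic $f\in F[x]$, let
$X_f$ be the affine variety of self-adjoint operators on $V$ whose
characteristic polynomial is divisible by $f$. We write $\ad$ for the
adele ring of $F$, and $\ad^{v_0}$ for the adeles without the component
at $v_0$.

\begin{thm}\label{T1}
Let $f\in F[x]$ be monic and separable of degree $n$, where $1\le n<N$.
Let $v_0$ be any place of $F$ with $X_f(F_{v_0})\neq\emptyset$. Then
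$X_f(F)$ is dense in $X_f(\ad^{v_0})$.
\end{thm}

No isotropy is assumed at $v_0$. We also solve the local problem for the
sum of $n+1$ squares over every local field of characteristic zero, the
ramified dyadic fields being the delicate ones. Together these results
settle the question of the size.

\begin{thm}\label{T2}
Let $F$ be any number field and let $f\in\OO[x]$ be real of degree $n$.
Then, for some $b\in\OO$, the polynomial $(x-b)f(x)$ is the
characteristic polynomial of a symmetric matrix over $\OO$. There is no
number field for which the linear factor can always be omitted.
\end{thm}

In both proofs we construct the eigenvectors first. They are encoded in
the frames defined in \S2. The local results are in \S3. In \S4 we remove
a spinor obstruction by means of three auxiliary primes, and then pass from
the spinor genus to the class by rational rotations whose denominators are
harmless. Theorem \ref{T2} is proved in \S5.

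\section{Frames and spinor class fields}

Throughout, $K=K_1\times\cdots\times K_r$ is a product of finite field
extensions of $F$, of total degree $n<N$, and $M$ is a lattice of rank $N$
in $V$. Completions at a place $v$ of $F$ carry the subscript $v$, and
$\OO_{K,v}$ is the maximal order of $K_v$. We fix a finite set $S$ of
places of $F$ containing the archimedean and dyadic places, those that
ramify in $K$, and those where $M$ is not unimodular. The spinor norm is
denoted by $\theta$.

A \emph{frame} is a linear map $j:K\to V$ such that
$$B(jx,jy)=\Tr_{K/F}(\delta xy)\qquad(x,y\in K)$$
for some $\delta\in K^*$, called the \emph{parameter} of $j$. Frames over
an extension of $F$ are defined in the same way. For $g\in\SO(V)$ and
$\beta\in K^*$, the map $gj\beta:x\mapsto gj(\beta x)$ is a frame with
parameter $\delta\beta^2$. By Witt's theorem, and since $n<N$, the frames
with a given parameter form at most one $\SO(V)$-orbit. We say that
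$\delta$ is \emph{representable} at $v$ if it is the parameter of a frame
over $F_v$. An element of $K^*$ that is representable everywhere is the
parameter of a frame over $F$ \cite[66:3]{OM}.

A frame $j$ over $F_v$, for $v$ finite, is \emph{adapted} if $j^{-1}(M_v)$
is a fractional ideal of $\OO_{K,v}$. This condition is open, and it is
preserved by $\SO(M_v)$ and by $K_v^*$. We call $j$ \emph{unimodular} if
$j(\OO_{K,v})$ is a unimodular sublattice of $M_v$. When $M_v$ is
unimodular, such a sublattice is an orthogonal summand, so $j$ is adapted.
A frame over $F$ is unimodular at almost all places.

For each $v\in S$, fix a non-empty open set $\JJ_v$ of frames over $F_v$
that is stable under $K_v^*$. For $v\notin S$, let $\JJ_v$ be the set of
adapted frames. We look for a frame over $F$ that lies in every $\JJ_v$.
The following definitions are modelled on those used for lattices in
\cite{HSX} and for orders in \cite{AC}. A \emph{generator} for a frame $j$
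over $F$ is an element $g\in\SO(V)(\ad)$ with $g_vj\in\JJ_v$ for all $v$.
Let $\Sigma$ be the maximal abelian extension of $F$ of exponent $2$ that
is unramified outside $S$. If $J_F$ is the idele group, the Artin map
identifies
$$\Gal(\Sigma/F)\cong J_F\Big/F^*J_F^2\prod_{v\notin S}\OO_v^*.$$
The \emph{symbol} of $g$ is the image of $\theta(g)$ in this group. We let
$\Sp(j)$ be the set of symbols of the generators for $j$.

\begin{lem}\label{spin}
Assume $N\ge3$ and $1\in\Sp(j)$. For every place $p\notin S$ there is
$\gamma\in\SO(V)$ such that $\gamma j\in\JJ_v$ for all $v\ne p$.
\end{lem}

\begin{proof}
Let $g$ be a generator with trivial symbol. For $v\notin S$ we have
$\theta(\SO(M_v))=\OO_v^*F_v^{*2}$ \cite[92:5]{OM}. After multiplying $g$
on the left by elements of these groups $\SO(M_v)$, we can assume that all
the $\theta(g_v)$ are represented by one $c\in F^*$. As $c$ is positive
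wherever $V$ is definite, $c=\theta(\gamma_0)$ with $\gamma_0\in\SO(V)$
\cite[101:8]{OM}. Then $g\gamma_0^{-1}$ lifts to $\Spin(V)(\ad)$. The
space $V_p$ is isotropic, so $\Spin(V)(F)$ is dense in $\Spin(V)(\ad^p)$
\cite[Theorem 7.12]{PR}. Since the generators form an open set, we can
take $\gamma=\gamma_1\gamma_0$, where $\gamma_1\in\SO(V)$ is close to
$g\gamma_0^{-1}$ away from $p$.
\end{proof}

\begin{lem}\label{primes}
Let $L$ be one of the fields $K_i$, let $T\supseteq S$ be a finite set of
places of $F$, and let $b_v\in L_v^*$ for $v\in T$. There is $a\in L^*$
with the following properties.
\begin{itemize}
\item For $v\in T$, the quotient $a/b_v$ is a square, and it is a unit if
$v$ is finite.
\item Outside $T$, the element $a$ is a unit except at one place $\qq$ of
$L$, of degree one over $F$, where it has valuation $1$.
\end{itemize}
If $b_v=1$ for $v\in S$ and $b_v$ is a unit for $v\in T\setminus S$, the
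place of $F$ below $\qq$ can be taken to split completely in $K$.
\end{lem}

\begin{proof}
Take $b\in L^*$ close to every $b_v$, and let $\mathfrak b$ be the part of
$(b)$ prime to $T$. Let $\mathfrak m$ be a large modulus of $L$ supported
on the places above $T$. Choose $\qq$ of degree one in the ray class of
$\mathfrak b$. Then $\qq=c\mathfrak b$ with $c\equiv1\bmod\mathfrak m$,
and $a=bc$ works. For the last assertion, let $\tilde K\supseteq L$ be the
Galois closure of $K/F$. Now $\mathfrak b=(b)$, and $b$ is close to $1$ at
$S$. As $\tilde K/L$ is unramified outside $S$, the Artin symbol of
$\mathfrak b$ is trivial on the intersection of $\tilde K$ with the ray
class field. By Chebotarev's theorem, we can also require $\qq$ to split
completely in $\tilde K$.
\end{proof}

\section{Local frames and operators}

In this section everything takes place over one completion $F_v$.

\begin{lem}\label{good}
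Let $v\notin S$.
\begin{enumerate}
\item[(a)] Every unit of $\OO_{K,v}$ is the parameter of a unimodular
frame.
\item[(b)] Suppose $K_v=F_v\times K'$ and $\delta=(\delta_0,\delta')$,
where $\delta'$ is a unit of the maximal order $\OO_{K'}$. A frame with
parameter $\delta$ that maps $\OO_{K'}$ into $M_v$ is adapted. Such a frame
exists if $\delta$ is representable.
\item[(c)] In case \textup{(b)}, $\delta$ is representable if $N\ge n+2$.
If $N=n+1$ and $\delta_0$ has odd valuation, then $\delta$ is representable
if and only if $\Nm_{K'/F_v}\delta'$ lies in a certain square class of
units, which depends only on $V_v$ and $K'$.
\end{enumerate}
\end{lem}

\begin{proof}
Every unimodular lattice of rank less than $N$ embeds in $M_v$
\cite[92:1]{OM}. This gives (a). In case (b), it gives an isometric
embedding $j$ of $\OO_{K'}$, with the form $\Tr(\delta'xy)$, into $M_v$.
For any such embedding, $M_v=j(\OO_{K'})\perp P$ with $P$ unimodular of
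rank $N-n+1$. A frame extending $j$ sends the first factor into $F_vP$, so
the preimage of $M_v$ has the form $\mathfrak a\times\OO_{K'}$, a
fractional ideal. By Witt's theorem, $\delta$ is representable exactly
when $F_vP$ represents $\delta_0$, that is, when $j$ extends. If $P$ has
rank at least $3$ it is isotropic. If it has rank $2$, then $F_vP$
represents a given element of odd valuation exactly when $-\det P$ is a
square. Finally, $\det P=\det V\cdot\operatorname{disc}K'\cdot\Nm\delta'$
modulo squares.
\end{proof}

Let $\alpha\in K$ have characteristic polynomial $f$ over $F$. For a frame
$j$, let $\Op(j)$ be the set of self-adjoint operators $A$ with
$Aj=j\alpha$. It is contained in $X_f$. Giving $A\in\Op(j)$ amounts to
giving a symmetric form $B'=B(A\,\cdot\,,\,\cdot\,)$ such that
\begin{equation}\label{ext}
B'(jx,y)=B(j(\alpha x),y)\qquad(x\in K,\ y\in V).
\end{equation}
Such a form is determined by its restriction to any linear complement of
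$j(K)$, and this restriction is arbitrary. So $\Op(j)$ is a non-empty
affine space.

\begin{lem}\label{integral}
If $M_v$ is unimodular, $\alpha\in\OO_{K,v}$, and $j$ is adapted, then
some $A\in\Op(j)$ preserves $M_v$.
\end{lem}

\begin{proof}
Write $M_v=(M_v\cap j(K_v))\oplus M'$, and take the form $B'$ satisfying
\eqref{ext} that vanishes on $M'\times M'$. It is integral on $M_v$,
because $\alpha$ preserves $j^{-1}(M_v)$. Since $M_v$ is unimodular,
$AM_v\subseteq M_v$.
\end{proof}

\begin{lem}\label{open}
Suppose that $f$ is separable, so that $K=F[\alpha]$. Let $v$ be any place
and let $U$ be an open set of self-adjoint operators on $V_v$ that meets
$X_f(F_v)$. The frames $j$ over $F_v$ for which $\Op(j)$ meets $U$ form a
non-empty open set, stable under $K_v^*$.
\end{lem}

\begin{proof}
Stability holds because $\Op(j\beta)=\Op(j)$. Let $Y$ be the set of
injective linear maps $j:K_v\to V_v$ with $B(jx,jy)=\Tr(\delta xy)$ for
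some $\delta\in K_v$, not necessarily invertible. The above description of
$\Op(j)$ is valid on $Y$. Suppose $A\in\Op(j)\cap U$, and fix a complement
$V'$ of $j(K_v)$. For $j'\in Y$ near $j$, there is a unique
$A'\in\Op(j')$ that induces the same form as $A$ on $V'$, and it depends
continuously on $j'$. So our condition is open on $Y$.

Now take $A\in U\cap X_f(F_v)$. Each irreducible factor of $f$ over $F_v$
divides the characteristic polynomial of $A$, and these factors are
distinct. Hence there is an injective $j$ with $Aj=j\alpha$. Since $A$ is
self-adjoint, $B(jx,jy)=B(j(xy),j1)$, and so $j\in Y$. The map that sends
$j$ to the pull-back of $B$ is a submersion at every injective $j$.
Therefore frames are dense in $Y$, and our set is not empty.
\end{proof}

The rest of this section is used only in \S5. Let $v$ be finite, and put
$R=\OO_v$, with uniformizer $\pi$ and residue field $k$. When $v$ is
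dyadic, let $e=\ord_v2$ and $\ngr=\{x^2+2y\mid x,y\in R\}$. This is a
subring of $R$.

\begin{lem}\label{residue}
Let $v$ be dyadic. There is $\delta\in K_v^*$ such that $\Tr(\delta xy)$
is unimodular on $\OO_{K,v}$, and $\Tr(\delta x^2)\in\ngr$ for all
$x\in\OO_{K,v}$.
\end{lem}

\begin{proof}
We may assume that $K_v$ is a field. For an unramified extension
$\delta=1$ works, since $\Tr(x^2)\equiv(\Tr x)^2\bmod2$. By transitivity of
the trace, we may assume that $K_v/F_v$ is totally ramified, of degree $m$.
We need an $R$-linear map $\ell:\OO_{K,v}\to R$ such that $\ell(xy)$ is
unimodular and $\ell(x^2)\in\ngr$. It suffices to define it modulo $2$.

We have $R/2\cong k[\pi]/(\pi^e)$ and $\OO_{K,v}/2\cong k[t]/(t^{em})$.
Lift the image of $\pi$ to a series $\varphi\in k[[t]]$ of order $m$, and
define
$$\ell:k[[t]]\to k[[\varphi]],\qquad
\ell(x)=\sum_{i\ge0}\Res\big(x\varphi^{-i-1}dt\big)\,\varphi^i.$$
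This map is $k[[\varphi]]$-linear. Modulo $\varphi$, the pairing $\ell(xy)$
is $\Res(xy\,dt/\varphi)$, which is perfect on $k[t]/(t^m)$. For odd $i$,
the series $x^2\varphi^{-i-1}$ is a square in characteristic $2$, so its
residue is zero. Thus $\ell(x^2)\in k[[\varphi^2]]$ is a square. Now reduce
modulo $\varphi^e$.
\end{proof}

\begin{prop}\label{squares}
If $M$ is the lattice $\OO^{n+1}$ with the standard form, there is a
unimodular frame at every finite place.
\end{prop}

\begin{proof}
We may assume $n\ge2$. If $v$ is not dyadic, let $\delta$ generate the
inverse different of $K_v/F_v$, and use \cite[92:1]{OM}. Let $v$ be dyadic,
let $\delta$ be as in Lemma \ref{residue}, and let $L$ be $\OO_{K,v}$ with
the corresponding form. A unimodular lattice that represents a unit has an
orthogonal basis \cite[93:15]{OM}. Applying this to $L\perp\langle1\rangle$
shows that $d=\det L$ lies in $\ngr$. Hence
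$\Lambda_\delta=L\perp\langle d\rangle$ has a diagonalization
$\langle1+2a_0,\dots,1+2a_n\rangle$ with $a_i\in R$. It has square
determinant and norm group $\ngr$, as does $M_v$. By \cite[93:16]{OM}, it
is enough to choose $\delta$ so that the two underlying spaces are
isometric.

We recall some facts about a dyadic field in which $2$ has valuation $e'$;
see \cite[\S63]{OM} and \cite{Dalawat}. Let $U^i$ be the group of square
classes of the units congruent to $1$ modulo the $i$-th power of the
maximal ideal. For $0\le i<2e'$, the quotient $U^i/U^{i+1}$ is trivial if
$i$ is even, and is isomorphic to the residue field if $i$ is odd. For
$1\le i\le2e'$, the orthogonal complement of $U^i$ under the Hilbert symbol
is $U^{2e'+1-i}$.

If $e$ is even, then $U^e=U^{e+1}$ is orthogonal to itself in $F_v$. All
the symbols $(1+2a_i,1+2a_l)$ are trivial, and we are done.

Let $e$ be odd. Then $\pi^{e-1}R\subseteq\ngr$. So $\delta$ may be replaced
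by $\delta u$ for any $u$ in the group $\mathcal U$ of units of
$\OO_{K,v}$ that are congruent to $1$ modulo $\pi^{e-1}$. In a field factor
of $K_v$ with ramification index $m$ over $F_v$, the image of $\mathcal U$
is $U^{(e-1)m+1}$, whose orthogonal complement is $U^{(e+1)m}$. There are
$m$ odd integers between $(e-1)m$ and $(e+1)m$. It follows that the product
$(u,u')_K$ of the Hilbert symbols of the factors has rank $n[k:\FF_2]$ on
$\mathcal U$. The same computation in $F_v$ shows that
$(\Nm u,\Nm u')_F$ has rank at most $[k:\FF_2]$. As $n\ge2$, these two
pairings are different.

Let $\gamma_F$ be the Weil index for an additive character $\psi$ of $F_v$,
and $\gamma_K$ the one for $\psi\circ\Tr$. The Weil index of the space of
$\Lambda_{\delta u}$ is $\phi(u)=\gamma_K(\delta u)\gamma_F(d\Nm u)$. The
identity $\gamma(ab)\gamma(1)=\gamma(a)\gamma(b)(a,b)$ of \cite{Weil} gives
$$\phi(uu')\phi(1)=\phi(u)\phi(u')\,(u,u')_K\,(\Nm u,\Nm u')_F.$$
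So $\phi$ is not constant. There are only two spaces over $F_v$ of
dimension $n+1$ and square determinant. Both therefore occur, and one of
them is $V_v$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

In the four lemmas of this section we assume $n\ge2$. For $v\in S$, fix the
parameter $\delta_v$ of some frame in $\JJ_v$. We say that $\delta\in K^*$
is \emph{admissible} if the following conditions hold.
\begin{itemize}
\item It is representable at every place, and $\delta/\delta_v$ is a square
for $v\in S$.
\item For each $v\notin S$, it is a unit at all places of $K$ above $v$,
with at most one exception. An \emph{exceptional} place has degree one over
$F$, and $\delta$ has valuation $1$ there.
\item Each $K_i$ has at least one exceptional place.
\end{itemize}
By Lemma \ref{good}, a frame with admissible parameter has a generator.

When $N=n+1$, put $d=\det V\cdot\operatorname{disc}K\cdot\Nm\delta$. Then
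$\delta$ is representable at $v$ exactly when the orthogonal sum of
$(K,\Tr(\delta xy))$ and $\langle d\rangle$ is isometric to $V$ over $F_v$.
By Hilbert reciprocity, if this holds away from one finite place, it holds
there too.

\begin{lem}\label{exists}
Admissible parameters exist.
\end{lem}

\begin{proof}
Choose the components $\delta_1,\dots,\delta_r$ successively by Lemma
\ref{primes}, with the prescribed square classes at $S$. Let $q_i$ be the
place of $F$ below the exceptional place of $\delta_i$. When choosing
$\delta_i$, we require it to be a unit at $q_1,\dots,q_{i-1}$. If
$N\ge n+2$, then $\delta$ is admissible by Lemma \ref{good}. If $N=n+1$, we
also prescribe the square class of the unit $\Nm\delta_r$ at
$q_1,\dots,q_{r-1}$, so that $\delta$ is representable there by Lemma
\ref{good}(c). Reciprocity takes care of $q_r$.
\end{proof}

Let $K_0$ be the largest subfield of $\Sigma$ that embeds over $F$ in every
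$K_i$. It plays the part of the representation field of \cite{AC}.

\begin{lem}\label{cosets}
Let $j$ have an admissible parameter $\delta$. If $N\ge n+2$, then
$\Sp(j)=\Gal(\Sigma/F)$. If $N=n+1$, then $\Sp(j)$ is a union of cosets of
$\Gal(\Sigma/K_0)$.
\end{lem}

\begin{proof}
Let $g$ be a generator, and let $W=j(K)^\perp$. The frame $g_vj$ is
unimodular for almost all $v$. Moreover, $\det W$ has odd valuation at each
place of $F$ that lies below an exceptional place.

Suppose $\dim W\ge2$. Every element of $\Gal(\Sigma/F)$ is the Frobenius
$\Fr_v$ of infinitely many places $v$ at which $W$ is isotropic. This is
clear if $\dim W\ge3$. If $\dim W=2$, it holds because
$F(\sqrt{-\det W})$ ramifies outside $S$, and so is not contained in
$\Sigma$. At such a place there is $\tau\in\SO(W_v)$ whose spinor norm has
odd valuation. Replacing $g_v$ by $g_v\tau$ multiplies the symbol by
$\Fr_v$.

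Suppose $W=Fw$, and put $d=Q(w)$. For each $i$, the element $-d\delta_i$
has odd valuation at some place of $K_i$ outside $S$. Indeed, if $r\ge2$,
take a place lying over the same place of $F$ as an exceptional place of
another factor. If $r=1$, take a non-exceptional place lying over the same
place of $F$ as an exceptional one. Thus $K_i(\sqrt{-d\delta_i})$ is not
contained in $K_i\Sigma$. Consequently, each element of
$\Gal(\Sigma/\Sigma\cap K_i)$ equals $\Fr_v$ for infinitely many $v$ above
which $K_i$ has a place of degree one where $-d\delta_i$ is a square. This
place gives a decomposition $K_v=F_v\times K'$ for which the plane
$j(K')^\perp$ is hyperbolic. Take a rotation $\tau$ of that plane whose
spinor norm has odd valuation. If $g_vj$ is unimodular, then $g_v\tau j$ is
adapted by Lemma \ref{good}(b). So $\Sp(j)$ is stable under all the groups
$\Gal(\Sigma/\Sigma\cap K_i)$, and they generate $\Gal(\Sigma/K_0)$.
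\end{proof}

To deal with $\Gal(K_0/F)$ we change the parameter. We do not compute the
effect of a single new prime. Instead, we choose a sequence of primes and
apply the pigeonhole principle, a device familiar from embedding problems
\cite[\S IX.5]{NSW}.

\begin{lem}\label{three}
There is a frame $j$ over $F$ with $1\in\Sp(j)$.
\end{lem}

\begin{proof}
By Lemma \ref{cosets} we may assume $N=n+1$. It suffices to find a frame
with admissible parameter, and a generator for it whose symbol is trivial
in $C=\Gal(K_0/F)$. We write $C$ additively and fix an embedding
$K_0\to K$. Let $j_0$ have an admissible parameter $\delta$, and let
$S_1\supseteq S$ be a finite set outside which $j_0$ is unimodular. Take a
generator $g$ for $j_0$ with $g_v=1$ for $v\notin S_1$, and let
$\lambda_0\in C$ be its symbol.

\emph{Step 1: normalized frames.} Suppose that $\delta a$ is admissible,
and that $a=\beta_v^2$ with $\beta_v\in K_v^*$ for each $v\in S_1$. A frame
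with parameter $\delta a$ has the form $j=h_vj_0\beta_v$ at these places,
with $h_v\in\SO(V_v)$. By weak approximation in $\SO(V)$, we can choose $j$
with every $h_v$ so close to $1$ that $\theta(h_v)=1$ and
$g_vj\in\JJ_v$. We then say that $j$ is \emph{normalized} with respect to
the $\beta_v$. For $v\notin S_1$, choose $k_v\in\SO(V_v)$, almost always
$1$, such that $k_vj$ is adapted, and unimodular if $\delta a$ is a unit at
$v$. The $g_v$ and the $k_v$ together form a generator for $j$. Its symbol
in $C$ is $\lambda_0+\lambda(j)$, where
$$\lambda(j)=\sum_{v\notin S_1}\ord_v\theta(k_v)\cdot\Fr_v.$$

\emph{Step 2: the primes.} Regard $K_1^*$ as a subgroup of $K^*$, with the
other components equal to $1$. By Lemma \ref{primes}, we choose
successively $a_1,a_2,\ldots\in K_1^*$ that are squares at $S_1$. Each
$a_l$ is a unit at all finite places except one, $\qq_l$, where it has
valuation $1$. The places $q_l\notin S_1$ below the $\qq_l$ are distinct
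and split completely in $K$. By reciprocity, $\delta a_l$ is admissible.
Choose a normalized frame $j_l$ with this parameter, and put
$\nu_l=\lambda_0+\lambda(j_l)$. If $\nu_l=0$, we are done. Otherwise,
choose a place $\qq_l'\ne\qq_l$ of $K_1$ whose restriction to $K_0$ is the
image under $\nu_l$ of the restriction of $\qq_l$. We require all later
elements of the sequence to be non-square units at $\qq_l'$, and square
units at the other places above $q_l$.

If the process does not stop, three of the $\nu_l$ have a common value
$\nu$. Renumber these indices as $1,2,3$, keeping their order, and put
$a=a_1a_2a_3$. We shall show that $\delta a$ is admissible. We then take a
frame $j$ with this parameter, normalized with respect to the products of
the square roots used for $j_1,j_2,j_3$, and prove that
\begin{equation}\label{rec}
\lambda(j)=\lambda(j_1)+\lambda(j_2)+\lambda(j_3)+\nu.
\end{equation}
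This gives $\lambda_0+\lambda(j)=4\lambda_0+4\nu=0$, as required.

Let $\Gamma=\Gal(\bar F/F)$, let $\Omega$ be the set of $F$-algebra
homomorphisms $K\to\bar F$, and let $\mu=\FF_2^\Omega$. We identify $\mu$
with the group of square roots of $1$ in $K\otimes\bar F$. It carries the
$\Gamma$-invariant pairing
$$\omega(x,y)=\sum_{\iota\ne\kappa}x_\iota y_\kappa.$$
Choose square roots $\sqrt{a_l}\in K\otimes\bar F$, let $\sqrt a$ be their
product, and let $x_l:\Gamma\to\mu$ be their Kummer cocycles. We write
Hilbert symbols and local invariants additively, with values in $\FF_2$.

For $i<l$, the class $\omega(x_l\cup x_i)\in H^2(\Gamma,\FF_2)$ is locally
trivial away from $q_i$ and $q_l$. At either of these two places, its
invariant is $\sum_{\iota\ne\kappa}(\iota a_l,\kappa a_i)$. This equals $1$
at $q_i$ by construction, and hence also at $q_l$ by reciprocity. In other
words, if $K'$ is the factor of $K_{q_k}$ complementary to $\qq_k$, then
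\begin{equation}\label{nonsq}
\Nm_{K'/F_{q_k}}(a_i)\text{ is a non-square unit whenever }i\ne k.
\end{equation}
So the $K'$-components of $\delta a$ and $\delta a_k$ have the same norm
modulo squares. By Lemma \ref{good}(c), $\delta a$ is representable at
$q_k$. It is therefore admissible.

\emph{Step 3: a Brauer class.} Let $e_\iota$, for $\iota\in\Omega$, be the
images under $j_0$ of the primitive idempotents of $K\otimes\bar F$. Let
$w$ span $j_0(K)^\perp$. We embed $\mu$ in $\SO(V)(\bar F)$ by letting $x$
multiply $e_\iota$ by $(-1)^{x_\iota}$, and $w$ by the product of these
signs. Then $xj_0=j_0x$. Let $G$ be the preimage of $\mu$ in
$\Spin(V)(\bar F)$. The standard basis vectors of $\mu$ lift to scalar
multiples of the Clifford products $e_\iota w$, and these anticommute in
pairs. Hence the commutator pairing of $G$ is $(-1)^\omega$.

Write $j_l=y_lj_0\sqrt{a_l}$ and $j=yj_0\sqrt a$, with
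$y_l,y\in\Spin(V)(\bar F)$. Since the frames are defined over $F$, and a
rotation is determined by its restriction to $j_0(K)$, the cocycles
$$z_l(\sigma)=y_l^{-1}\sigma(y_l),\qquad z(\sigma)=y^{-1}\sigma(y)$$
take values in $G$. They lift $x_l$ and $x_1+x_2+x_3$, respectively. Let
$H$ be the group of all $(u_1,u_2,u_3,u)\in G^4$ with $u=\pm u_1u_2u_3$,
and put $\Delta=H\rtimes\Gamma$. The four cocycles define a homomorphism
$\rho:\Gamma\to\Delta$. We let $\Delta$ act on $G$ through $\Gamma$. The
four coordinates of $H$ are then cocycles on $\Delta$ whose pull-backs
under $\rho$ are $z_1,z_2,z_3,z$. We denote them by the same letters, and
likewise for their images $x_l$ in $\mu$.

Define $\eta:\Delta\to\FF_2$ by $z=(-1)^\eta z_1z_2z_3$. Reordering the
factors in the cocycle identity for $z$ gives
$$d\eta=\omega\cup\zeta,\qquad\text{where }
\zeta=\sum_{i<l}x_l\cup x_i\in Z^2(\Delta,\mu\otimes\mu).$$
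Let $\chi:C\to\FF_2$ be a non-trivial character. Restriction to the
corresponding quadratic subfield of $K_0$ divides $\Omega$ into two halves.
An element $\sigma\in\Gamma$ interchanges them exactly when
$\chi(\sigma)=1$. Let $\Omega_1$ be one half, and put
$$\omega_1(x,y)=\sum_{\iota\in\Omega_1,\ \kappa\ne\iota}x_\iota y_\kappa.$$
As a $0$-cochain with values in $\Hom(\mu\otimes\mu,\FF_2)$, it satisfies
$d\omega_1=\chi\cup\omega$. Therefore
$$\Phi=\chi\cup\eta+\omega_1\cup\zeta$$
is a $2$-cocycle on $\Delta$. The local invariants of
$\rho^*\Phi\in H^2(\Gamma,\FF_2)$ have sum zero.

\emph{Step 4: the local invariants.} We write $\Gamma_v\supseteq I_v$ for
decomposition and inertia groups at $v$.

Let $v\in S_1$. Lift $h_v$ to $\tilde h_v\in\Spin(V)(F_v)$. Then
$\tilde h_v^{-1}y$ is an element of $G$ above $\beta_v/\sqrt a$, and
$z|_{\Gamma_v}$ is its coboundary. The same holds for each $z_l$. By our
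choice of square roots, these four elements of $G$ form an element of $H$.
So $\rho|_{\Gamma_v}$ is conjugate in $\Delta$ to the standard inclusion of
$\Gamma_v$, on which $\Phi$ vanishes. The invariant is $0$.

Let $v\notin S_1\cup\{q_1,q_2,q_3\}$. On $\Gamma_v$, both $\chi$ and
$\zeta$ are inflated from $\Gamma_v/I_v\cong\hat\ZZ$. As
$H^2(\hat\ZZ,\FF_2)=0$, we have $\omega\cup\zeta=d\eta_0$ with $\eta_0$
inflated. Then $\eta+\eta_0$ is a character of $\Gamma_v$, and $\Phi$ is
cohomologous there to $\chi\cup(\eta+\eta_0)$. Its invariant is
$\chi(\Fr_v)$ if $\eta|_{I_v}\ne0$, and is $0$ otherwise.

Now $z|_{I_v}$ is the Kummer character of the spinor norm of $\bar y$, the
image of $y$ in $\SO(V)(F_v^{\rm nr})$. Over $F_v^{\rm nr}$, the rotation
$k_v\bar y$ carries $j_0(\OO_{K,v})$ onto $k_vj(\OO_{K,v})$. Both are
unimodular sublattices of $M_v$ of corank one, and such a sublattice lies
in only one unimodular lattice of full rank. So $k_v\bar y$ preserves
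$M_v$, and its spinor norm is a square in $F_v^{\rm nr}$. Hence $z|_{I_v}$
is non-trivial exactly when $\ord_v\theta(k_v)$ is odd. The same applies to
each $z_l$. Since $I_v$ has only one quadratic character, and $\Fr_{q_k}=0$
in $C$, the invariants at all these places add up to
$$\chi\big(\lambda(j)+\lambda(j_1)+\lambda(j_2)+\lambda(j_3)\big).$$

Finally, let $v=q_k$. Here $\chi$ vanishes on $\Gamma_v$, so the invariant
is
$$\sum_{i<l}\ \sum_{\iota\in\Omega_1,\ \kappa\ne\iota}
(\iota a_l,\kappa a_i)_v.$$
Identify $\Omega$ with the set of places of $K$ above $v$. Put
$\epsilon=1$ if $\qq_k\in\Omega_1$, and $\epsilon=0$ otherwise. Define
$\epsilon'$ in the same way from $\qq_k'$. The only non-unit in the sum is
$a_k$ at $\qq_k$. A pair with $l=k$ contributes $\epsilon$, by
\eqref{nonsq}. A pair with $i=k$ contributes $\epsilon'$, by the choice of
$a_l$. The invariant is thus $(k-1)\epsilon+(3-k)\epsilon'$. It vanishes
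for $k=1$ and $k=3$, and for $k=2$ it is $\epsilon+\epsilon'=\chi(\nu)$.
Since $\chi$ was arbitrary, \eqref{rec} follows.
\end{proof}

Lemmas \ref{spin} and \ref{three} leave one place $p$ uncontrolled. To
correct it we use rational rotations written in Wall's parametrization
\cite{Wall}. Their denominators are arranged to be of the kind that occurs
for Kneser neighbours \cite{Kneser}: they involve a single isotropic
vector.

\begin{lem}\label{rotate}
Let $j$ be a frame over $F$ with parameter $\delta$, and let $w$ be an
anisotropic vector orthogonal to $j(K)$. Let $p\notin S$ split completely
in the \'etale algebra $E=K[s]/(s^2+\delta/Q(w))$, and assume $j\in\JJ_v$
for all $v\ne p$. Let $\tau\in\SO(V_p)$ be a rotation of the plane spanned
by $w$ and the image under $j$ of a primitive idempotent of $K_p$. Then
there is $g\in\SO(V)$, arbitrarily close to $\tau$ at $p$, such that
$gj\in\JJ_v$ for all $v\ne p$.
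\end{lem}

\begin{proof}
Let $e_\iota$ denote the images under $j$ of the primitive idempotents of
$K\otimes\bar F$, so that $Q(e_\iota)=\iota(\delta)$. Let $\Psi$ be the set
of the $2n$ homomorphisms $E\to\bar F$ over $F$. If $a\in\Psi$ restricts to
$\iota$, put $\xi_a=e_\iota+a(s)w$. These vectors are isotropic, and the
Galois group permutes them as it permutes $\Psi$. For the two extensions
$\iota^\pm$ of $\iota$ we have
$B(\xi_{\iota^+},\xi_{\iota^-})=2\iota(\delta)\ne0$.

Given distinct non-zero scalars $\beta=(\beta_a)_{a\in\Psi}$, define an
alternating matrix $Z$ by
$$Z_{ab}=\frac{B(\xi_a,\xi_b)}{\beta_a-\beta_b}\qquad(a\ne b).$$
When $Z$ is invertible, put
\begin{equation}\label{g}
g_\beta(x)=x-\sum_{a,b}(Z^{-1})_{ab}\,\frac{B(\xi_b,x)}{\beta_b}\,\xi_a.
\end{equation}
Let $\Xi$ be the linear map with columns $\xi_a$, let $\Xi^*$ be its
adjoint, and put $Y=\operatorname{diag}(\beta)Z$. Then
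$g_\beta=1-\Xi Y^{-1}\Xi^*$ and $Y+Y^t=\Xi^*\Xi$. These identities give
$g_\beta^*g_\beta=1$ and $\det g_\beta=\det(-Y^{-1}Y^t)=1$. If $\beta\in E$
and $\beta_a=a(\beta)$, then \eqref{g} is Galois invariant, so
$g_\beta\in\SO(V)$.

We first approximate $\tau$. Fix an embedding $\bar F\to\bar F_p$, so that
every $\xi_a$ lies in $V_p$. For some $\iota$, the rotation $\tau$
multiplies $\xi_{\iota^\pm}$ by $c^{\pm1}$, and we may assume $c\ne1$.
Define $\beta\in F_p^\Psi$ by
$$\beta_{\iota^+}=c,\quad\beta_{\iota^-}=1,\qquad
\beta_{\kappa^+}=b_\kappa,\quad\beta_{\kappa^-}=b_\kappa+\varepsilon
\quad(\kappa\ne\iota),$$
where the $b_\kappa$ are distinct and different from $0,1,c$. As
$\varepsilon\to0$, the entries $Z_{\kappa^\pm\kappa^\mp}$ for
$\kappa\ne\iota$ have simple poles, and all the other entries converge.
Multiplying the rows $\kappa^\pm$ by $\varepsilon$ gives a matrix with an
invertible block triangular limit. Hence $Z$ is invertible for small
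$\varepsilon\ne0$, and $Z^{-1}$ tends to the inverse of the
$\iota^\pm$-block, extended by zeros. Substituting this limit in \eqref{g}
gives $\tau$. Since $E$ is dense in $F_p^\Psi$, we can fix $\beta\in E^*$
such that $g_\beta$ is defined and is as close to $\tau$ as we wish.

Replacing $\beta$ by $\beta+t$, with $t\in F$, does not change $Z$. Let
$S'\supseteq S\cup\{p\}$ be a finite set outside which $j$ is unimodular,
the $\xi_a$ are integral with respect to $M$, the $\beta_a$ and the entries
of $Z^{-1}$ are integral, and the differences $\beta_a-\beta_b$ for
$a\ne b$ are units. Choose $t$ very small at $p$, and very large at the
other places of $S'$. Put $g=g_{\beta+t}$. It is close to $\tau$ at $p$. At
the other places $v\in S'$ it is close to $1$, so $gj\in\JJ_v$ there.

Let $v\notin S'$, and extend $v$ to $\bar F$. If no $\beta_b+t$ has
positive valuation, then $g$ preserves $M_v$, and $gj$ is unimodular.
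Otherwise, exactly one $\beta_b+t$ has positive valuation. This index $b$
is fixed by the decomposition group. So its restriction to $K$ takes values
in $F_v$, and it defines a decomposition $K_v=F_v\times K'$. The vector
$\xi_b$ is orthogonal to $j(K')$. Hence the only term of \eqref{g} with a
denominator vanishes on $j(K')$, and $gj(\OO_{K'})\subseteq M_v$. By Lemma
\ref{good}(b), $gj$ is adapted.
\end{proof}

We can now prove the statement about frames from which both theorems
follow.

\begin{prop}\label{main}
There is a frame over $F$ that lies in $\JJ_v$ for every $v\in S$ and is
adapted at every $v\notin S$.
\end{prop}

\begin{proof}
If $n=1$, every frame is adapted, and weak approximation in $V$ suffices.
Assume $n\ge2$, and take $j$ as in Lemma \ref{three}. Let
$w_1,\dots,w_{N-n}$ be an orthogonal basis of $j(K)^\perp$. Choose
$p\notin S$ that splits completely in each of the algebras $E$ attached to
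these vectors in Lemma \ref{rotate}. By Lemma \ref{spin}, after rotating
$j$ and the $w_l$, we may assume that $j\in\JJ_v$ for all $v\ne p$. Put
$$\mathcal G=\{\gamma\in\SO(V)\mid\gamma j\in\JJ_v\text{ for all }v\ne p\}.$$
Let $T_{\iota l}\subseteq\SO(V_p)$ be the group of rotations of the
hyperbolic plane spanned by $e_\iota$ and $w_l$. Apply Lemma \ref{rotate}
to $\gamma j$, $\gamma w_l$ and $\gamma\tau\gamma^{-1}$, for
$\gamma\in\mathcal G$ and $\tau\in T_{\iota l}$. It shows that the closure
of $\mathcal G$ in $\SO(V_p)$ is stable under right multiplication by
$T_{\iota l}$. So this closure contains the group $H$ generated by all the
$T_{\iota l}$.

We claim that $H=\SO(V_p)$. The Lie algebras of the $T_{\iota l}$ are
spanned by the bivectors $e_\iota\wedge w_l$, and these generate
$\mathfrak{so}(V_p)$. So their $H$-conjugates span $\mathfrak{so}(V_p)$,
and $H$ is open. Let $\xi,\xi'$ span the isotropic lines of one of the
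planes, and let $T$ be its group of rotations. Since $H$ is open, it
contains all sufficiently small Eichler transformations based at $\xi$ or
$\xi'$. Conjugating by $T$, we see that it contains all of them. The
$H$-orbit of $F_p\xi$ then contains every isotropic line that is not
orthogonal to $\xi'$. This orbit is dense, and all orbits are open, so $H$
is transitive on isotropic lines. Thus $H$ contains every Eichler
transformation, and these generate the kernel of $\theta$ \cite{Eichler}.
As $\theta(T)=F_p^*/F_p^{*2}$, the claim follows.

The set of $g_p\in\SO(V_p)$ with $g_pj\in\JJ_p$ is open. It is not empty,
because $j$ has a generator. It therefore contains some
$\gamma\in\mathcal G$, and $\gamma j$ is the required frame.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $K=F[x]/(f)$, and let $\alpha$ be the class of $x$. Consider a
non-empty basic open subset of $X_f(\ad^{v_0})$. It is defined by
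conditions $A\in U_v$ for $v\in S\setminus\{v_0\}$, and
$AM_v\subseteq M_v$ for $v\notin S$. We may take $S$ so large that it
contains $v_0$, satisfies the requirements of \S2, and $\alpha$ is integral
outside it. Let $U_{v_0}$ consist of all self-adjoint operators. For
$v\in S$, let $\JJ_v$ be the set that Lemma \ref{open} attaches to $U_v$.
Take $j$ as in Proposition \ref{main}. Then $\Op(j)\subseteq X_f$ is an
affine space over $F$. It has a point in $U_v$ for each $v\in S$, and by
Lemma \ref{integral} it has a point preserving $M_v$ for each $v\notin S$.
Strong approximation off $v_0$ for an affine space gives a rational point
that satisfies all these conditions.
\end{proof}

\section{Applications and examples}

Taking $v_0$ archimedean in Theorem \ref{T1} gives the local-global
principle. At an archimedean place, $M_v$ stands for $V_v$.

\begin{cor}\label{lg}
Let $f$ be monic and separable, of degree less than the rank of $M$. Then
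$f$ divides the characteristic polynomial of a self-adjoint endomorphism of
$M$ if and only if the same is true for every $M_v$. In particular, this
property depends only on the genus of $M$.\qed
\end{cor}

\begin{ex}
The condition on the degree is needed. Let $M$ be the binary $\ZZ$-lattice
with Gram matrix
$\left(\begin{smallmatrix}2&1\\1&3\end{smallmatrix}\right)$, and let
$f=x(x-1)$. A self-adjoint endomorphism with characteristic polynomial $f$
is the same as an orthogonal splitting into two lattices of rank one. Every
$M_v$ has such a splitting. The lattice $M$ has none, since it has
determinant $5$ and does not represent $1$.
\end{ex}

\begin{proof}[Proof of Theorem \ref{T2}]
Write $f=f_1\cdots f_r$ with the $f_i$ monic and irreducible over $F$,
repetitions allowed. Put $K_i=F[x]/(f_i)$, and let $\alpha\in K$ be the
image of $x$. It is integral, with characteristic polynomial $f$. Let
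$M=\OO^{n+1}$ with the standard form. At an archimedean place we have
$K_v\cong F_v^n$, so frames exist, and we let $\JJ_v$ consist of all of
them. At a finite place $v\in S$, let $\JJ_v$ be the set of adapted frames.
It is not empty, by Proposition \ref{squares}. Proposition \ref{main} gives
a frame $j$ that is adapted at every finite place. By Lemma \ref{integral}
and strong approximation in $\Op(j)$, some $A\in\Op(j)$ preserves $M$. This
is a symmetric matrix over $\OO$, of size $n+1$, whose characteristic
polynomial is divisible by $f$.

For the last assertion, note that $x^2-d$ is the characteristic polynomial
of a symmetric matrix over $\OO$ only if $d=a^2+b^2$ with $a,b\in\OO$. If
$-1$ is not a square in $F$, choose $d\in\OO$ totally positive, with
valuation $1$ at a place that is inert in $F(\sqrt{-1})$. If $-1$ is a
square, every dyadic place is ramified over $\mathbb Q$. In that case
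choose $d$ with valuation $1$ at a dyadic place, and note that
$a^2+b^2\equiv(a+b)^2\bmod2$. In both cases $x^2-d$ is real and
irreducible, and $d$ is not a sum of two squares in $\OO$.
\end{proof}

The freedom at the real places gives a little more.

\begin{cor}
In Theorem \ref{T2}, all the entries of the matrix can be taken totally
positive.
\end{cor}

\begin{proof}
At each real place, let $\JJ_v$ be the set of frames whose orthogonal
complement is spanned by a vector with positive coordinates. If
$w\in\OO^{n+1}$ spans $j(K)^\perp$, then $ww^t$ has totally positive
entries. Replace $A$ by $A+m\,ww^t\in\Op(j)$, for a large integer $m$.
\end{proof}

\begin{ex}
Let $M$ be any lattice in the genus of the standard lattice $\OO^N$. By
Theorem \ref{T2} and Corollary \ref{lg}, an algebraic integer of degree
less than $N$ over $F$ is an eigenvalue of a self-adjoint endomorphism of
$M$ if and only if its minimal polynomial over $F$ is real. Similarly, by
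Corollary \ref{lg}, the self-adjoint endomorphisms of the Leech lattice and
those of $E_8\perp E_8\perp E_8$ have the same set of eigenvalues of degree
at most $23$.
\end{ex}

\end{document}
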